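\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\F}{Conf}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{An elementary computation of the sequential complexity \\ of non-colliding particles in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez and Grant determined the topological complexity of sequential motion planning for non-colliding particles among moving point obstacles in $\R^m$. We give a short, self-contained proof of their full result. The upper bounds, in even and odd dimensions alike, come from one motion along three straight segments. The motion depends on a real parameter, and a dimension count over $\mathbb{Q}$ limits the number of chosen values at which it can fail. The lower bounds come from one cup product, evaluated on a product of spheres.
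\end{abstract}

\maketitle
\tableofcontents

\section{Statement of results}

Suppose that $n$ labelled particles in $\R^m$ have to pass through $s$ given configurations in turn, never meeting one another or any of $p$ point obstacles whose motion is known. We ask how many continuous rules are needed to plan such a journey.

\medskip
Throughout, $m,s\geq2$, $n\geq1$ and $p\geq0$. Write $I=[0,1]$, and let $\F(Y,k)$ be the space of ordered $k$-tuples of distinct points of $Y$. The obstacles follow a continuous path $\mathcal{Q}=(q_1,\ldots,q_p)\colon I\to\F(\R^m,p)$, so the configurations allowed at time $t$ form the space
$$
X_t=\F\big(\R^m-\{q_1(t),\ldots,q_p(t)\},n\big).
$$
Let $E_n(\mathcal{Q})$ be the space of paths $\gamma\colon I\to\F(\R^m,n)$ with $\gamma(t)\in X_t$ for all $t$, in the compact-open topology. Recording the positions at the times $t_\ell=(\ell-1)/(s-1)$ gives a map
$$
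\pi_{n,s}(\mathcal{Q})\colon E_n(\mathcal{Q})\to X_{t_1}\times\cdots\times X_{t_s},\qquad
\gamma\mapsto\big(\gamma(t_1),\ldots,\gamma(t_s)\big).
$$
A continuous planning rule is a local section of this map.

\begin{definition}
The \emph{complexity} of the problem is the reduced sectional category $\secat(\pi_{n,s}(\mathcal{Q}))$: the least $r$ such that the target of $\pi_{n,s}(\mathcal{Q})$ is covered by $r+1$ open sets, each carrying a continuous section.
\end{definition}

Similarly, Rudyak's higher topological complexity $\TC_s(X)$ of a space $X$ is the sectional category of the fibration $\pi_s^X\colon X^I\to X^s$ which evaluates a path at $t_1,\ldots,t_s$; see~\cite{Rud}. We prove the two main theorems of Gonz\'alez and Grant~\cite{GG}. In both, $Q_p$ is an arbitrary set of $p$ points of $\R^m$. The first says that the obstacles may as well stand still.

\begin{theorem}\label{moving}
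The map $\pi_{n,s}(\mathcal{Q})$ is fibrewise homeomorphic to $\pi_s^X$ for $X=\F(\R^m-Q_p,n)$. Hence it is a fibration, its fibrewise homeomorphism type does not depend on $\mathcal{Q}$, and
$$
\secat(\pi_{n,s}(\mathcal{Q}))=\TC_s(\F(\R^m-Q_p,n)).
$$
\end{theorem}

The second computes this number.

\begin{theorem}\label{main}
For $m,s\geq2$, $n\geq1$ and $p\geq0$ with $(n,p)\neq(1,0)$,
$$
\TC_s(\F(\R^m-Q_p,n))=\begin{cases}
s(n-1)-1, & \text{if $p=0$ and $m$ is even;}\\
s(n-1), & \text{if $p=0$ and $m$ is odd;}\\
sn-1, & \text{if $p=1$ and $m$ is even;}\\
sn, & \text{otherwise.}
\end{cases}
$$
\end{theorem}

The proof in~\cite{GG}, which extends the work for $s=2$ in~\cite{FG,FGY,FY}, uses the cohomology rings and homotopy dimensions of configuration spaces. For even $m$ it also uses hyperplane arrangements and obstruction theory for fibrewise joins. Zapata and Gonz\'alez~\cite{ZG1,ZG2}, following Mas-Ku and Torres-Giese~\cite{MT} and Farber~\cite{Far17}, later obtained the upper bounds by explicit planners. They stratify configurations by the number of distinct projections to a line, plan on each product of strata, and merge the pieces using closure relations. A theorem on Euclidean neighbourhood retracts then converts the partition into an open cover. Even dimensions require a second planner.

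\medskip
We keep two geometric ideas from those planners: shifting the $i$-th particle by $i$ times a small amount, and using a vector field on $S^{m-1}$ when $m$ is even. The step that appears to be new is to make the shift continuous on the whole configuration space and to try several rationally independent sizes for it. This gives open domains directly, with no strata to merge, and a single lemma serves both parities. Counting how many sets of a cover can miss a point is the Kolmogorov--Ostrand technique, used for category and topological complexity in~\cite{Dra,FGLO}.

\medskip
For the lower bounds we adapt the method of disjoint tori of Knudsen~\cite{Knu} and Wawrykow~\cite{Waw}, who treats $\F(\R^2,n)$ in this way. That method has precursors in work of Grant, Lupton and Oprea~\cite{GLO1,GLO2}. We replace tori by the classical cycles of orbiting particles (see~\cite{FH}), and evaluate on them a product modelled on those in~\cite{GG}. As a result, the only cohomology ring we need to know is that of a product of spheres. None of the results just described is assumed below.

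\section{Higher TC via homotopies and proof of Theorem~\ref{moving}}

Let $\pr_1,\ldots,\pr_s\colon X^s\to X$ be the projections. For a cohomology class $a$ of the $\ell$-th factor of a product, $a^{(\ell)}$ denotes its pull-back to the product. Coefficients are always $\mathbb{Z}$. We use two standard facts (cf.~\cite{BGRT,Far03,Rud}).
\begin{enumerate}[(A)]
\item $\TC_s(X)\leq r$ if and only if $X^s$ is covered by $r+1$ open sets on each of which $\pr_1,\ldots,\pr_s$ are all homotopic.
\item If some product of $r$ classes of the form $a^{(\ell)}-a^{(\ell')}$ is nonzero in $H^*(X^s)$, then $\TC_s(X)\geq r$.
\end{enumerate}
Fact (A) holds because a section of $\pi_s^X$ over $W$ is the same as a homotopy $W\times I\to X$ equal to $\pr_\ell$ at time $t_\ell$. For (B), suppose that $r$ open sets $W_1,\ldots,W_r$ as in (A) cover $X^s$. The $j$-th factor vanishes on $W_j$, so it comes from $H^*(X^s,W_j)$. The product then comes from $H^*(X^s,W_1\cup\cdots\cup W_r)=0$.

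\medskip
As in~\cite{FGY,GG}, Theorem~\ref{moving} is proved by extending $\mathcal{Q}$ to an isotopy of $\R^m$. In place of the topological Isotopy Extension Theorem we use the familiar device of a Lipschitz perturbation of the identity.

\begin{proof}[Proof of Theorem~\ref{moving}]
Choose $\delta>0$ such that distinct obstacles are always at least $\delta$ apart. By uniform continuity, $I$ can be cut into finitely many intervals $[a,b]$ on each of which $\sum_j|q_j(t)-q_j(a)|\leq\delta/2$. For $t\in[a,b]$ and $y\in\R^m$ put
$$
\psi_t(y)=y+\sum_{j=1}^p\max\left\{0,\,1-\frac{|y-q_j(a)|}{\delta}\right\}\big(q_j(t)-q_j(a)\big).
$$
Then $\psi_a=\mathrm{id}$, $\psi_t(q_j(a))=q_j(t)$, and $\psi_t-\mathrm{id}$ is $\frac12$-Lipschitz. By the contraction principle with parameters, $\psi_t$ is bijective and $\psi_t^{-1}(y)$ is continuous in $(t,y)$. Starting from $h_0=\mathrm{id}$, set $h_t=\psi_t\circ h_a$ on successive intervals. Then $h_t(y)$ and $h_t^{-1}(y)$ are continuous in $(t,y)$, and $h_t(q_j(0))=q_j(t)$.

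Applied to each particle, $h_t$ gives a homeomorphism $X_0\to X_t$. The homeomorphism $X_0^I\to E_n(\mathcal{Q})$ sending $\gamma$ to $t\mapsto h_t(\gamma(t))$ covers $h_{t_1}\times\cdots\times h_{t_s}$, and so identifies $\pi_s^{X_0}$ with $\pi_{n,s}(\mathcal{Q})$. Finally, $\F(\R^m,p)$ is path-connected since $m\geq2$. The same construction, applied to a path from $\mathcal{Q}(0)$ to an ordering of $Q_p$, gives $X_0\cong\F(\R^m-Q_p,n)$.
\end{proof}

\section{Lining up a configuration}\label{lining}

In this section and the next, $p\geq1$. By Theorem~\ref{moving} we may place the obstacles where we like. With $e_1,\ldots,e_m$ the standard basis of $\R^m$, take
$$
c=-(n+1)e_1,\qquad Q_p=\{jc\mid 0\leq j<p\},\qquad X=\F(\R^m-Q_p,n).
$$
Let $S$ be the unit sphere of $\R^m$, and define $\sigma\colon S\to X$ by $\sigma(w)=(w,2w,\ldots,nw)$.

\medskip
We call the case where $p=1$ and $m$ is even \emph{exceptional}, and in that case we identify $\R^m$ with $\mathbb{C}^{m/2}$. For $x=(x_1,\ldots,x_n)\in X$ set
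$$
\big(u(x),v(x)\big)=\begin{cases}
\big(x_1/|x_1|,\ \sqrt{-1}\,x_1/|x_1|\big), & \text{in the exceptional case;}\\
(e_1,e_2), & \text{otherwise.}
\end{cases}
$$
In both cases $u(x)$ and $v(x)$ are orthonormal for the real inner product, and
\begin{equation}\label{obstacles}
\langle q,u(x)\rangle\leq0\quad\text{and}\quad\langle q,v(x)\rangle=0\qquad\text{for all }q\in Q_p.
\end{equation}

Let $d(x)$ be the least distance from a particle of $x$ to another particle or to an obstacle. It is a positive continuous function on $X$. Put $x_0=0$. For $0<\eps<1/n$, let $U_\eps\subset X$ be the open set on which the $n+1$ numbers
$$
\eta_i=\langle x_i,v(x)\rangle+i\,\eps\,d(x),\qquad i=0,1,\ldots,n,
$$
are pairwise distinct. Note that $\eta_0=0$. Fix an infinite set $\mathcal{E}\subset(0,1/n)$ that is linearly independent over $\mathbb{Q}$, such as the positive powers of a transcendental number in this interval.

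\begin{lemma}\label{key}
The sets $U_\eps$ have the following properties.
\begin{enumerate}[(i)]
\item The inclusion $U_\eps\hookrightarrow X$ is homotopic to the restriction of $\sigma\circ u$.
\item Each $x\in X$ lies outside $U_\eps$ for at most $n$ values $\eps\in\mathcal{E}$, and for at most $n-1$ values in the exceptional case.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $x\in U_\eps$, move all the particles simultaneously through three linear stages,
$$
x_i\ \longrightarrow\ x_i+i\eps d\,v\ \longrightarrow\ i\,u+\eta_i\,v\ \longrightarrow\ i\,u\qquad(1\leq i\leq n),
$$
where $u$, $v$, $d$ and $\eta_i$ keep their values at the initial configuration $x$. The motion depends continuously on $x$ and ends at $\sigma(u(x))$. We check that there are no collisions.

In the first stage, a particle moves by at most $n\eps d<d$ relative to any other particle or obstacle. Throughout the second stage, the $v$-coordinate of the $i$-th particle is $\eta_i$, and these numbers are distinct and nonzero. Throughout the third, its $u$-coordinate is $i$, and these numbers are distinct and positive. So in the last two stages the particles avoid each other and, by~\eqref{obstacles}, the obstacles.

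\smallskip
(ii) Put $\lambda_i=\langle x_i,v(x)\rangle/d(x)$, so that $\lambda_0=0$. If $x\notin U_\eps$, then
$$
\eps=\frac{\lambda_j-\lambda_i}{i-j}\qquad\text{for some }0\leq j<i\leq n.
$$
Thus $\eps$ lies in the $\mathbb{Q}$-span of $\lambda_1,\ldots,\lambda_n$. This space has dimension at most $n$, so it contains at most $n$ elements of $\mathcal{E}$. In the exceptional case $\lambda_1=0$, and the dimension is at most $n-1$.
\end{proof}

\section{Higher TC with stationary obstacles}

We keep the notation of Section~\ref{lining}. For $p\geq1$, Theorem~\ref{main} reads as follows.

\begin{theorem}\label{stationary}
In the exceptional case $\TC_s(X)=sn-1$. In all other cases $\TC_s(X)=sn$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
By Lemma~\ref{key}(i), $\pr_\ell\simeq\sigma\circ u\circ\pr_\ell$ on the open set $(U_\eps)^s\subset X^s$.

Outside the exceptional case $u$ is constant, so the projections are all homotopic on $(U_\eps)^s$. By Lemma~\ref{key}(ii), a point of $X^s$ lies outside $(U_\eps)^s$ for at most $sn$ values $\eps\in\mathcal{E}$. Any $sn+1$ values therefore give a cover of $X^s$, and (A) yields $\TC_s(X)\leq sn$.

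In the exceptional case, consider the open sets
$$
W_\eps=\left\{(A_1,\ldots,A_s)\in(U_\eps)^s\ \middle|\ u(A_\ell)\neq-e^{\sqrt{-1}\,\eps}\,u(A_1)\text{ for }\ell=2,\ldots,s\right\}.
$$
Two maps to $S$ that are nowhere antipodal are homotopic. Hence, on $W_\eps$,
$$
u\circ\pr_\ell\ \simeq\ e^{\sqrt{-1}\,\eps}\,(u\circ\pr_1)\ \simeq\ u\circ\pr_1\qquad(2\leq\ell\leq s),
$$
and again the projections are all homotopic. At a given point of $X^s$, each of the $s-1$ added conditions fails for at most one $\eps\in(0,1/n)$. So the point lies outside $W_\eps$ for at most
$$
s(n-1)+(s-1)=sn-1
$$
values $\eps\in\mathcal{E}$. Any $sn$ values give a cover, and (A) yields $\TC_s(X)\leq sn-1$.
\end{proof}

To prepare for the lower bound, fix a generator of $H^{m-1}(\R^m-\{0\})$, and write $[\phi]$ for its pull-back along a nowhere zero $\R^m$-valued map $\phi$. On the cartesian power $S^{\times k}$, with coordinates $w_1,\ldots,w_k$, put $z_i=[w_i]$. Then $z_i^2=0$, and by the K\"unneth theorem $z_1\cdots z_k$ generates the top cohomology group, which is infinite cyclic. (For $k=0$ the space is a point and the product is $1$.) On $X$ put $a_i=[x_i]$. The map
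$$
f\colon S^{\times n}\to X,\qquad f(w_1,\ldots,w_n)=(w_1,2w_2,\ldots,nw_n),
$$
which makes the particles orbit the origin, satisfies $f^*a_i=z_i$.

\begin{proof}[Proof of the lower bound]
We use a second system of orbits $g\colon S^{\times k}\to X$, centred at another obstacle, at the last particle, or at the origin again. It comes with classes $b_1,\ldots,b_k\in H^{m-1}(X)$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l|l}
\text{case} & k & g(w_1,\ldots,w_k) & b_i\\ \hline
p\geq2 & n & (c+w_1,\ldots,c+nw_n) & {[x_i-c]}\\
p=1,\ m\text{ even} & n-1 & (c+w_1,\ldots,c+(n-1)w_{n-1},\,c) & {[x_i-x_n]}\\
p=1,\ m\text{ odd} & n & (w_1,\ldots,nw_n) & {[x_i]}
\end{array}
$$
The map $g$ lands in $X$ because the orbits have distinct radii at most $n$, while distinct points of $Q_p\cup\{c\}$ are at least $n+1$ apart. In each row $g^*b_i=z_i$. The product
$$
\zeta=\left(\prod_{\ell=2}^s\prod_{i=1}^n\Big(a_i^{(\ell)}-a_i^{(1)}\Big)\right)\left(\prod_{i=1}^k\Big(b_i^{(1)}-b_i^{(2)}\Big)\right)\in H^*(X^s)
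$$
has $(s-1)n+k$ factors, which is the claimed value of $\TC_s(X)$. By (B), it suffices to show that $\Phi^*\zeta\neq0$, where
$$
\Phi=g\times f\times\cdots\times f\colon\ S^{\times k}\times(S^{\times n})^{s-1}\to X^s.
$$
Let $\omega$ be the product of all the classes $z_i^{(\ell)}$ on the source of $\Phi$. It generates the top cohomology group $\mathbb{Z}$ of this product of spheres.

In the first two rows, every coordinate of $g$ stays in the closed ball of radius $n$ about $c$. This ball is contractible and misses the origin, so $g^*a_i=0$ for all $i$. Therefore
$$
\Phi^*\zeta=\left(\prod_{\ell=2}^s(z_1\cdots z_n)^{(\ell)}\right)\left(\prod_{i=1}^k\Big(z_i^{(1)}-(f^*b_i)^{(2)}\Big)\right)=\pm\,\omega,
$$
since $z_1\cdots z_n\cdot f^*b_i=0$ in $H^*(S^{\times n})$ for degree reasons.

In the third row, $g=f$ and $b_i=a_i$. All the classes have even degree, so they commute, and $(z_i^{(1)}-z_i^{(2)})(z_i^{(2)}-z_i^{(1)})=2z_i^{(1)}z_i^{(2)}$. Using $z_i^2=0$ once more,
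\[
\Phi^*\zeta=\prod_{i=1}^n\left(2z_i^{(1)}z_i^{(2)}\prod_{\ell=3}^s\Big(z_i^{(\ell)}-z_i^{(1)}\Big)\right)=2^n\omega\neq0.\qedhere
\]
\end{proof}

\section{No obstacles}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{stationary}, only the case $p=0$, $n\geq2$ is left. The map $x\mapsto(x_n;\,x_1-x_n,\ldots,x_{n-1}-x_n)$ is a homeomorphism
$$
\F(\R^m,n)\cong\R^m\times\F(\R^m-\{0\},n-1).
$$
For any space $Y$ we have $\TC_s(\R^m\times Y)=\TC_s(Y)$, since covers as in (A) can be pulled back along the projection to $Y^s$ or restricted to $(\{0\}\times Y)^s$. Theorem~\ref{stationary}, for one obstacle and $n-1$ particles, now gives $s(n-1)-1$ for even $m$ and $s(n-1)$ for odd $m$.
\end{proof}

\end{document}
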